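\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title[A short proof of the character factorization theorem]{A short proof of the character factorization theorem for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremanddefinition}[lemma]{Theorem and Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\fall}[1]{^{\underline{#1}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
\'Sniady proved that four conditions on the cumulants associated with a sequence of representations of the symmetric groups $S_q$ are equivalent, and deduced that the corresponding random Young diagrams have Gaussian fluctuations. We give a short proof of this theorem and of its covariance formulas. All the implications follow from one lemma on formal power series, which lets us pass from one family of moments to another by exchanging one cycle at a time. The only combinatorial estimate needed is the triangle inequality for the length of a permutation, and the only result on characters that we quote is the Frobenius formula for a single cycle.
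\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Young diagrams and characters}

A representation of the symmetric group $S_q$ determines a random Young diagram with $q$ boxes: each diagram is chosen with probability proportional to the dimension of its isotypic component. For the left-regular representation this is the Plancherel measure, whose fluctuations for large $q$ are described by Kerov's central limit theorem \cite{Ker93,IO02}. For general representations, Biane \cite{Bia98,Bia01} showed that the diagram concentrates near a deterministic shape when the normalized character is almost multiplicative on permutations with disjoint supports.

\subsection{Factorization of characters}

\'Sniady \cite{Sni06b} found a quantitative form of this multiplicativity which yields a central limit theorem. He considered the cumulants of four families of variables: disjoint cycles, conjugacy classes with the disjoint product, conjugacy classes with the usual product, and free cumulants of the diagram. After normalization, the natural condition for each family is that its cumulants of order $n$ are $O(q^{1-n})$. His main theorem says that the four conditions are equivalent. The first two are the ones that can be checked in examples, and the last two give the Gaussian fluctuations. In this article we prove this theorem anew.

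\subsection{Earlier proofs}

The proof in \cite{Sni06b} rests on a degree bound for the conditional cumulants, of every order, of the map which turns the usual product into the disjoint one. This bound is obtained from the genus expansion of \cite{Sni06a}. It is then combined with Brillinger's formula for conditional cumulants, the Leonov--Shiryaev formula for cumulants of products, and an estimate for cumulants of falling factorials. Two of the converse implications need inductions of their own.

The account in \cite{Mel10} follows this plan. The extensions to Jack characters \cite{Sni16,DS19} and to spin characters \cite{MS20} also pass through a degree bound for conditional cumulants of every order; such bounds can alternatively be approached through explicit character formulas, see \cite{Sni16,RS08}. Raposo \cite{Rap25} avoids the genus expansion in proving a related but different criterion for Gaussian fluctuations, by means of operator expansions and summation formulas over set partitions.

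\subsection{Exchanging one cycle at a time}

We use none of the tools just listed. To compare two families we introduce mixed moments, in which some cycles are treated in the first way and the others in the second. We then ask what happens when a \emph{single} cycle changes sides. In each of the three comparisons the answer has the same form: the cycle interacts with some of the others, and each cycle it touches costs a factor $1/q$. Such a rule is a differential equation for the generating series of the mixed moments. The resulting equation for its logarithm gives both implications at once, together with the covariance (Lemma~\ref{lem:exchange}).

Several ingredients are borrowed. Writing multiplication by a conjugacy class as a differential operator, and then passing to the logarithm, is the cut-and-join method of Goulden and Jackson \cite{GJ97}; for general classes see \cite{LT01,MMN11}. Bufetov and Gorin \cite{BG18} proved central limit theorems by letting differential operators act on a generating function whose logarithm is under control, and \cite{Rap25} is a counterpart of their work for symmetric groups. The description of a product of classes by gluings is due to Ivanov and Kerov \cite{IK99}, and the degree we use is the one studied in \cite{IO02}. The enumeration which ends Section~\ref{sec:product} is that of \cite{Sni06b}, phrased without surfaces. What we believe to be new is the two-sided exchange lemma, and the observation that all three equivalences are instances of it.

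\subsection{Overview of this article}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:statement} states the main result and derives the central limit theorem from it. Section~\ref{sec:proof} contains the exchange lemma and its three applications. The second application uses a formula for the product of a cycle and a conjugacy class, which is proved in Section~\ref{sec:product}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tuples}

A \emph{tuple} is a finite, possibly empty, list $\alpha=(\alpha_1,\dots,\alpha_n)$ of positive integers. Tuples which differ only in order are identified, and a comma denotes concatenation. We put
\[ \ell(\alpha)=n,\qquad |\alpha|=\alpha_1+\dots+\alpha_n,\qquad \deg\alpha=|\alpha|+\ell(\alpha). \]
For $J\subseteq\{1,\dots,n\}$ we write $\alpha_J=(\alpha_j)_{j\in J}$, and $J^c$ is the complement of $J$.

If $\pi$ is a permutation of a finite set, $\|\pi\|$ is the least number of transpositions with product $\pi$. It equals the number of points minus the number of cycles. We write $x\fall{k}=x(x-1)\cdots(x-k+1)$.

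\subsection{Normalized conjugacy classes}

Let $\pi$ be a permutation of a finite set $B$ with cycle lengths $\alpha$, fixed points included. An injection $\iota\colon B\to\{1,\dots,q\}$ transports $\pi$ to a permutation $\pi^\iota\in S_q$ which fixes the points outside $\iota(B)$. The sum over all injections,
\[ \Sigma_\alpha=\sum_\iota \pi^\iota, \]
is a central element of $\C(S_q)$. The \emph{disjoint product} is the formal rule $\Sigma_\alpha\bullet\Sigma_\beta=\Sigma_{\alpha,\beta}$.

\subsection{Elements of the group algebra as random variables}

Given a finite-dimensional representation $\rho_q$ of $S_q$, put $\E X=\Tr\rho_q(X)/\Tr\rho_q(1)$ for $X\in\C(S_q)$. Let $\chi(\alpha)$ be the value of $\E$ on a product of disjoint cycles of lengths $\alpha$, with $\chi(\alpha)=0$ if $|\alpha|>q$. Then
\begin{equation}\label{eq:meanSigma}
\E\Sigma_\alpha=q\fall{|\alpha|}\,\chi(\alpha).
\end{equation}
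We identify a central element $X$ with the function $\lambda\mapsto\chi^\lambda(X)$ on diagrams with $q$ boxes, where $\chi^\lambda$ is the normalized irreducible character. On such functions $\E$ is the mean value for the random diagram determined by $\rho_q$.

\subsection{Classical cumulants}

Let $t_1,t_2,\dots$ be formal variables. For a tuple $\alpha$ containing $n_i$ entries equal to $i$ we put
\[ t^{[\alpha]}=\prod_i\frac{t_i^{n_i}}{n_i!},\qquad \partial^t_\alpha=\prod_i\Big(\frac{\partial}{\partial t_i}\Big)^{n_i}. \]
A \emph{moment function} is a function $m$ on tuples with $m(\emptyset)=1$. Its \emph{cumulants} are
\[ \kappa_m(\alpha)=\partial^t_\alpha\log\sum_\beta m(\beta)\,t^{[\beta]}\ \Big|_{t=0}. \]
Thus $\kappa_m(\alpha)$ is the usual universal polynomial in the moments $m(\alpha_J)$; for instance $\kappa_m(k)=m(k)$ and $\kappa_m(k,l)=m(k,l)-m(k)m(l)$.

For commuting $X_1,X_2,\dots$ and $m(\alpha)=\E\prod_iX_{\alpha_i}$ we write $\kappa(X_{\alpha_1},\dots,X_{\alpha_n})$ instead of $\kappa_m(\alpha)$. In particular, disjoint cycles of lengths $\alpha$ have cumulant $\kappa_\chi(\alpha)$. The \emph{disjoint cumulants} $\kappa^\bullet(\Sigma_{\alpha_1},\dots,\Sigma_{\alpha_n})$ are those of the moment function $\alpha\mapsto\E\Sigma_\alpha$. Cumulants of order two are also written $\Cov$ and $\Cov^\bullet$.

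\subsection{Free cumulants of the transition measure}

Let $x_i$ be the contents of the boxes which can be added to a diagram $\lambda$, and $y_j$ the contents of those which can be removed. The Cauchy transform of the transition measure of $\lambda$ is
\[ G(z)=\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)}. \]
The \emph{free cumulants} $R_i=R_i(\lambda)$ are defined by requiring $z^{-1}+\sum_{i\geq1}R_iz^{i-1}$ to be the compositional inverse of $G$. One has $R_1=0$. We give $R_i$ degree $i$. Then the coefficient of $z^{-i}$ in $zG(z)$ is a universal polynomial in $R_2,R_3,\dots$, homogeneous of degree $i$. The same follows for $1/(zG(z))$ and for $\log(zG(z))$, and hence for the functionals of shape
\[ \tilde p_i=\sum_jx_j^i-\sum_jy_j^i=i\,[z^{-i}]\log\big(zG(z)\big). \]

\subsection{The Frobenius formula}

Put $H=1/G$ and expand all series in descending powers of $z$. For every diagram and every $k\geq1$,
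\begin{equation}\label{eq:frobenius}
\begin{aligned}
\Sigma_k&=-\tfrac1k\,[z^{-1}]\ H(z)H(z-1)\cdots H(z-k+1),\\
R_{k+1}&=-\tfrac1k\,[z^{-1}]\ H(z)^k.
\end{aligned}
\end{equation}
The first identity is the classical formula of Frobenius and the second is Lagrange inversion. See \cite[Section~5]{Bia03}; the first is also the one-cycle case of \cite[Theorem~5]{RS08}.

We need only the following well-known consequence. Give $z$ degree $1$. Every term of $H(z)$ then has degree $1$, and every term of $H(z-j)-H(z)$ has degree at most $0$. So the two products in \eqref{eq:frobenius} differ by terms of degree at most $k-1$. Taking the coefficient of $z^{-1}$ gives
\begin{equation}\label{eq:kerov}
\Sigma_k=R_{k+1}+\sum_{\deg\nu\leq k}h^k_\nu\ \prod_iR_{\nu_i+1},
\end{equation}
where the numbers $h^k_\nu$ depend neither on the diagram nor on $q$.

\section{Representations with the character factorization property}
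\label{sec:statement}

\subsection{The main result}

The next two statements are Theorems 3.1 and 3.2 of \cite{Sni06b}. Both are proved in Section~\ref{sec:proof}. All asymptotics refer to $q\to\infty$ with the other parameters fixed.

\begin{theoremanddefinition}\label{theo:main}
Let $\rho_q$ be a representation of $S_q$ for each $q\geq1$. The following conditions are equivalent. If they hold, $(\rho_q)$ is said to have the \emph{character factorization property}.
\begin{itemize}
\item For all $n\geq1$ and all cycles $\sigma_1,\dots,\sigma_n$ with disjoint supports,
\begin{equation}\label{eq:c1}
\kappa(\sigma_1,\dots,\sigma_n)\ q^{\frac{\|\sigma_1\|+\dots+\|\sigma_n\|+2(n-1)}2}=O(1).
\end{equation}
\item For all $n\geq1$ and $l_1,\dots,l_n\geq1$,
\begin{equation}\label{eq:c2}
\kappa^\bullet(\Sigma_{l_1},\dots,\Sigma_{l_n})\ q^{-\frac{l_1+\dots+l_n-n+2}2}=O(1).
\end{equation}
\item For all $n\geq1$ and $l_1,\dots,l_n\geq1$,
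\begin{equation}\label{eq:c3}
\kappa(\Sigma_{l_1},\dots,\Sigma_{l_n})\ q^{-\frac{l_1+\dots+l_n-n+2}2}=O(1).
\end{equation}
\item For all $n\geq1$ and $l_1,\dots,l_n\geq2$,
\begin{equation}\label{eq:c4}
\kappa(R_{l_1},\dots,R_{l_n})\ q^{-\frac{l_1+\dots+l_n-2(n-1)}2}=O(1).
\end{equation}
\end{itemize}
\end{theoremanddefinition}

For a sequence $u=(u_2,u_3,\dots)$ and $k,l\geq1$ we put
\[ Q_{k,l}(u)=\sum_{r\geq1}\frac{kl}r\sum_{\substack{a_1,\dots,a_r\geq1\\a_1+\dots+a_r=k}}\ \sum_{\substack{b_1,\dots,b_r\geq1\\b_1+\dots+b_r=l}}u_{a_1+b_1}\cdots u_{a_r+b_r}. \]

\begin{theorem}\label{theo:main2}
Assume that $(\rho_q)$ has the character factorization property and that one of the expressions \eqref{eq:c1}--\eqref{eq:c4} converges whenever $n\leq2$. Then all four converge whenever $n\leq2$. If $\sigma,\tau$ are disjoint cycles of lengths $k,l$, then
\[ c_{k+1}:=\lim\E(\sigma)\,q^{\frac{k-1}2}=\lim\E(\Sigma_k)\,q^{-\frac{k+1}2}=\lim\E(R_{k+1})\,q^{-\frac{k+1}2} \]
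and, with $c=(c_2,c_3,\dots)$,
\begin{align*}
\lim\Cov(R_{k+1},R_{l+1})\,q^{-\frac{k+l}2}&=\lim\Cov(\Sigma_k,\Sigma_l)\,q^{-\frac{k+l}2}\\
&=\lim\Cov^\bullet(\Sigma_k,\Sigma_l)\,q^{-\frac{k+l}2}+Q_{k,l}(c)\\
&=\lim\Cov(\sigma,\tau)\,q^{\frac{k+l}2}-kl\,c_{k+1}c_{l+1}+Q_{k,l}(c).
\end{align*}
\end{theorem}

\subsection{Gaussian fluctuations}

\begin{corollary}\label{cor:clt}
Let $(\rho_q)$ be as in Theorem~\ref{theo:main2}, let $\lambda$ be the random diagram determined by $\rho_q$, and let $\sigma_i$ be a cycle of length $i$. The finite-dimensional distributions of each of the families
\[ q^{-\frac{i-1}2}(R_i-\E R_i),\qquad q^{\frac i2}\big(\chi^\lambda(\sigma_i)-\E\chi^\lambda(\sigma_i)\big),\qquad q^{-\frac{i-1}2}(\tilde p_i-\E\tilde p_i), \]
indexed by $i\geq2$, converge weakly to centered Gaussian distributions.
\end{corollary}

\begin{proof}
Denote the first family by $(\xi_i)$. It is centered, its covariances converge, and by \eqref{eq:c4} its cumulants of order $n\geq3$ are $O(q^{1-n/2})$. So it converges to a Gaussian family in moments, and therefore weakly. By \eqref{eq:c3} the same holds for $q^{-i/2}(\Sigma_i-\E\Sigma_i)$, which is the second family multiplied by $q\fall{i}/q^i\to1$.

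For the third family, write $q^{-i/2}\tilde p_i$ as a fixed polynomial $P$ in the variables $q^{-j/2}R_j=q^{-j/2}\E R_j+q^{-1/2}\xi_j$. The $\xi_j$ have bounded moments and $q^{-j/2}\E R_j\to c_j$. Taylor's formula shows that $q^{-(i-1)/2}(\tilde p_i-\E\tilde p_i)$ differs from $\sum_j\partial_jP(c)\,\xi_j$ by a term tending to zero in $L^2$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Corollary~3.3]{Sni06b} prints $\frac{i-2}2$ in place of $\frac{i-1}2$. The covariance formula shows that $\frac{i-1}2$ is meant.
\end{remark}

\subsection{Example}

The character of the left-regular representation is exactly multiplicative on disjoint cycles. So \eqref{eq:c1} holds, with $c_2=1$ and $c_i=0$ for $i\geq3$. Then $Q_{k,l}(c)=k\,\delta_{k,l}$, and we obtain the covariance in Kerov's theorem. Further examples, and operations which preserve the property, can be found in \cite{Sni06b}.

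\section{Proof of the main result}
\label{sec:proof}

\subsection{Four moment functions}

Put $\hS_\alpha=q^{-\deg\alpha/2}\,\Sigma_\alpha$ and $\hR_i=q^{-i/2}R_i$, and define
\begin{align*}
m_1(\alpha)&=q^{\frac{|\alpha|-\ell(\alpha)}2}\chi(\alpha),& m_2(\alpha)&=\E\,\hS_\alpha,\\
m_3(\alpha)&=\E\prod_i\hS_{\alpha_i},& m_4(\alpha)&=\E\prod_i\hR_{\alpha_i+1}.
\end{align*}
The \emph{rescaled cumulants} of a moment function $m$ are the numbers $q^{\ell(\alpha)-1}\kappa_m(\alpha)$, for $\alpha\neq\emptyset$. Those of $m_j$ are denoted by $f_j(\alpha)$. By the homogeneity of cumulants, $f_1,f_2,f_3,f_4$ are exactly the left-hand sides of \eqref{eq:c1}--\eqref{eq:c4}, with the indices in \eqref{eq:c4} shifted by one.

\subsection{Toy example}

The following computation is not needed later, but it shows the mechanism. A transposition can miss a permutation, lengthen one of its cycles, cut one cycle, or join two. Accordingly
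\begin{multline*}
\hS_2\hS_\beta-\hS_{2,\beta}=\frac1q\sum_j\beta_j\Big(2\,\hS_{\beta_j+1,\dots}+\sum_{a+b=\beta_j}\hS_{a,b,\dots}\Big)\\
+\frac1{q^2}\sum_{i<j}2\beta_i\beta_j\,\hS_{\beta_i+\beta_j,\dots},
\end{multline*}
where the dots stand for the untouched entries of $\beta$. The left-hand side compares two ways of multiplying by one cycle. On the right-hand side each touched cycle comes with a factor $1/q$. The next lemma says that rules of this shape are all we need.

\subsection{The exchange lemma}

\begin{lemma}\label{lem:exchange}
Let numbers $m(\alpha\mid\beta)$, depending on $q$, be given for all pairs of tuples, with $m(\emptyset\mid\emptyset)=1$. Assume that for all $k\geq1$ and all $\alpha,\beta$,
\begin{equation}\label{eq:exchange}
m(\alpha,k\mid\beta)-m(\alpha\mid k,\beta)=\sum_Jq^{-|J|}\sum_\nu w^k_{\beta_J,\nu}\ m(\alpha\mid\nu,\beta_{J^c}),
\end{equation}
where $J$ runs over the subsets of $\{1,\dots,\ell(\beta)\}$, $\nu$ runs over tuples, and the coefficients satisfy
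\begin{itemize}
\item[(a)] $w^k_{\mu,\nu}=O(1)$ and $w^k_{\emptyset,\nu}=o(1)$;
\item[(b)] $w^k_{\mu,\nu}=0$ unless $|\nu|<k+|\mu|$ or $\nu=(k,\mu)$.
\end{itemize}
Let $f'$ and $f''$ be the rescaled cumulants of $m(\,\cdot\mid\emptyset)$ and of $m(\emptyset\mid\cdot\,)$, respectively. Then $f'(\alpha)=O(1)$ for all $\alpha$ if and only if $f''(\alpha)=O(1)$ for all $\alpha$. In that case
\begin{equation}\label{eq:loworder}
\begin{aligned}
f'(k)&=f''(k)+o(1),\\
f'(k,l)&=f''(k,l)+\sum_\nu w^k_{(l),\nu}\prod_if''(\nu_i)+o(1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{The differential equation.} Consider the formal power series
\[ Z=\sum_{\alpha,\beta}q^{\ell(\alpha)+\ell(\beta)}\,m(\alpha\mid\beta)\,s^{[\alpha]}t^{[\beta]},\qquad F=\frac1q\log Z, \]
and put $f(\alpha\mid\beta)=\partial^s_\alpha\partial^t_\beta F(0)$. Then $f(\alpha\mid\emptyset)=f'(\alpha)$ and $f(\emptyset\mid\beta)=f''(\beta)$. For any series $W$ the Leibniz rule gives
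\begin{equation}\label{eq:leibniz}
\partial^t_\beta\big(t^{[\mu]}W\big)\big|_{t=0}=\sum_{J:\ \beta_J=\mu}\partial^t_{\beta_{J^c}}W\big|_{t=0}.
\end{equation}
Hence \eqref{eq:exchange} says that the two sides of
\[ \frac1q\big(\partial^s_kZ-\partial^t_kZ\big)=\sum_{\mu,\nu}w^k_{\mu,\nu}\,t^{[\mu]}\,q^{-\ell(\nu)}\partial^t_\nu Z \]
have the same Taylor coefficients. Dividing by $Z=e^{qF}$ we get
\begin{equation}\label{eq:pde}
\partial^s_kF-\partial^t_kF=\sum_{\mu,\nu}w^k_{\mu,\nu}\,t^{[\mu]}\,Y_\nu,\qquad Y_\nu:=q^{-\ell(\nu)}e^{-qF}\,\partial^t_\nu e^{qF}.
\end{equation}
Here $Y_\emptyset=1$ and $Y_{\nu,l}=(\partial^t_lF)\,Y_\nu+q^{-1}\partial^t_lY_\nu$. By induction, for $\nu\neq\emptyset$ the series $Y_\nu$ is a finite sum of terms
\begin{equation}\label{eq:terms}
q^{p-\ell(\nu)}\ \partial^t_{\nu^1}F\cdots\partial^t_{\nu^p}F,
\end{equation}
where $\nu^1,\dots,\nu^p$ are nonempty tuples with concatenation $\nu$. Exactly one term has $p=1$, and exactly one has $p=\ell(\nu)$. The point is that no positive power of $q$ occurs.

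\smallskip
\emph{Boundedness.} Suppose that all values of $f'$, or all values of $f''$, are bounded. We show that every $f(\alpha\mid\beta)$ is bounded, by induction on its \emph{size} $|\alpha|+|\beta|$. Assume this for all sizes less than $d$, and let $|\alpha|+|\beta|+k=d$. Applying $\partial^s_\alpha\partial^t_\beta$ to \eqref{eq:pde} at the origin gives
\begin{equation}\label{eq:coefficients}
f(\alpha,k\mid\beta)-f(\alpha\mid k,\beta)=\sum_{J,\nu}w^k_{\beta_J,\nu}\ \partial^s_\alpha\partial^t_{\beta_{J^c}}Y_\nu(0).
\end{equation}
By (b) this sum is finite. Each term \eqref{eq:terms} contributes to it products of $p$ values of $f$, with bounded coefficients. The sizes of these $p$ values are positive and add up to $|\alpha|+|\beta_{J^c}|+|\nu|$. By (b) this total is less than $d$, except that it equals $d$ for $\nu=(k,\beta_J)$. So the inductive hypothesis bounds every contribution except those with $\nu=(k,\beta_J)$ and $p=1$. These add up to
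\[ f(\alpha\mid k,\beta)\sum_Jq^{-|J|}\,w^k_{\beta_J,(k,\beta_J)}, \]
and the last sum is $o(1)$ by (a). Therefore
\[ f(\alpha,k\mid\beta)=\big(1+o(1)\big)\,f(\alpha\mid k,\beta)+O(1). \]
Thus, in size $d$, moving one entry across the bar in either direction preserves boundedness. Any value of size $d$ can be reached by such moves from a value of $f'$, and also from a value of $f''$. This completes the induction and proves the equivalence.

\smallskip
\emph{Orders one and two.} All derivatives of $Y_\nu$ at the origin are now known to be bounded, so the terms of \eqref{eq:coefficients} with $J=\emptyset$ are $o(1)$ by (a). Three special cases of \eqref{eq:coefficients} then read
\begin{align*}
f(k\mid\emptyset)&=f(\emptyset\mid k)+o(1),\\
f(k,l\mid\emptyset)&=f(k\mid l)+o(1),\\
f(k\mid l)&=f(\emptyset\mid k,l)+\sum_\nu w^k_{(l),\nu}\,Y_\nu(0)+o(1).
\end{align*}
By \eqref{eq:terms} we have $Y_\nu(0)=\prod_if''(\nu_i)+O(1/q)$, and \eqref{eq:loworder} follows.
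\end{proof}

\subsection{Proof of the main theorem: \eqref{eq:c1}$\iff$\eqref{eq:c2}}

Put
\[ m(\alpha\mid\beta)=q^{-|\alpha|}\,(q-|\beta|)\fall{|\alpha|}\ m_1(\alpha,\beta). \]
Then $m(\emptyset\mid\cdot\,)=m_1$, and $m(\,\cdot\mid\emptyset)=m_2$ by \eqref{eq:meanSigma}. Since $x\fall{k+a}=x\fall{k}\,(x-k)\fall{a}$, we have
\[ m(\alpha,k\mid\beta)-m(\alpha\mid k,\beta)=P\big(|\beta|/q\big)\ m(\alpha\mid k,\beta), \]
where
\[ P(x)=\prod_{i=0}^{k-1}\Big(1-\frac iq-x\Big)-1. \]
Group the monomials of $P(x_1+\dots+x_n)$ according to the set of variables they contain:
\[ P(x_1+\dots+x_n)=\sum_JP_{|J|}(x_j:j\in J). \]
The polynomial $P_r$ is symmetric, does not depend on $n$, has bounded coefficients, and is divisible by the product of its $r$ variables. Substituting $x_j=\beta_j/q$ we obtain \eqref{eq:exchange} with
\[ w^k_{\mu,(k,\mu)}=q^{\ell(\mu)}\,P_{\ell(\mu)}(\mu_1/q,\mu_2/q,\dots)=O(1) \]
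and all other coefficients zero. Moreover $w^k_{\emptyset,(k)}=P(0)\to0$ and
\[ w^k_{(l),(k,l)}=q\big(P(l/q)-P(0)\big)\to-kl. \]
Lemma~\ref{lem:exchange} gives the equivalence and, when the conditions hold,
\begin{equation}\label{eq:12}
\begin{aligned}
f_2(k)&=f_1(k)+o(1),\\
f_2(k,l)&=f_1(k,l)-kl\,f_1(k)f_1(l)+o(1).
\end{aligned}
\end{equation}

\subsection{Proof of the main theorem: \eqref{eq:c2}$\iff$\eqref{eq:c3}}

Here we need the general form of the toy example. Its proof is given in Section~\ref{sec:product}.

\begin{proposition}\label{prop:product}
There are integers $g^k_{\mu,\nu}$, independent of $q$, such that
\begin{equation}\label{eq:product}
\Sigma_k\Sigma_\beta=\Sigma_{k,\beta}+\sum_{J\neq\emptyset}\sum_\nu g^k_{\beta_J,\nu}\ \Sigma_{\nu,\beta_{J^c}}
\end{equation}
for all $k$ and $\beta$. They vanish unless
\begin{equation}\label{eq:degree}
|\nu|<k+|\mu|\qquad\text{and}\qquad\deg\nu\leq\deg(k,\mu)-2\ell(\mu).
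\end{equation}
For $\mu=(l)$ the terms of top degree are given by
\begin{equation}\label{eq:top}
\sum_{\deg\nu=k+l}g^k_{(l),\nu}\prod_iu_{\nu_i+1}=Q_{k,l}(u).
\end{equation}
\end{proposition}

Put
\[ m(\alpha\mid\beta)=\E\Big[\hS_\beta\prod_i\hS_{\alpha_i}\Big], \]
so that $m(\,\cdot\mid\emptyset)=m_3$ and $m(\emptyset\mid\cdot\,)=m_2$. Multiply \eqref{eq:product} by $q^{-\deg(k,\beta)/2}\prod_i\hS_{\alpha_i}$ and apply $\E$. The result is \eqref{eq:exchange} with $w^k_{\emptyset,\nu}=0$ and
\[ w^k_{\mu,\nu}=g^k_{\mu,\nu}\ q^{\frac{\deg\nu-\deg(k,\mu)+2\ell(\mu)}2}\qquad(\mu\neq\emptyset). \]
Conditions (a) and (b) follow from \eqref{eq:degree}, so Lemma~\ref{lem:exchange} gives the equivalence. The coefficient $w^k_{(l),\nu}$ equals $g^k_{(l),\nu}$ if $\deg\nu=k+l$, and tends to zero otherwise. Hence, when the conditions hold, \eqref{eq:top} gives
\begin{equation}\label{eq:23}
\begin{aligned}
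f_3(k)&=f_2(k)+o(1),\\
f_3(k,l)&=f_2(k,l)+Q_{k,l}\big(f_2(1),f_2(2),\dots\big)+o(1).
\end{aligned}
\end{equation}

\subsection{Proof of the main theorem: \eqref{eq:c3}$\iff$\eqref{eq:c4}}

Put
\[ m(\alpha\mid\beta)=\E\Big[\prod_i\hS_{\alpha_i}\prod_j\hR_{\beta_j+1}\Big], \]
so that $m(\,\cdot\mid\emptyset)=m_3$ and $m(\emptyset\mid\cdot\,)=m_4$. By \eqref{eq:kerov}, the identity \eqref{eq:exchange} holds with
\[ w^k_{\emptyset,\nu}=h^k_\nu\ q^{\frac{\deg\nu-k-1}2}=O(q^{-1/2})\qquad(\deg\nu\leq k) \]
and all other coefficients zero. Condition (b) holds because $\deg\nu\leq k$ implies $|\nu|<k$. Lemma~\ref{lem:exchange} gives the equivalence and, when the conditions hold,
\begin{equation}\label{eq:34}
f_3(k)=f_4(k)+o(1),\qquad f_3(k,l)=f_4(k,l)+o(1).
\end{equation}

This proves Theorem~\ref{theo:main}. By \eqref{eq:12}, \eqref{eq:23} and \eqref{eq:34}, if one of the $f_j$ converges on tuples with at most two entries, then so do the others. Passing to the limit in these relations gives the formulas of Theorem~\ref{theo:main2}. \qed

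\section{Proof of Proposition \ref{prop:product}}
\label{sec:product}

\subsection{Gluings}

Let $\gamma$ be a cyclic permutation of a $k$-element set $A$, and let $\pi$ be a permutation of another set $B$ with cycle lengths $\beta$. The product $\Sigma_k\Sigma_\beta$ is a sum over pairs of injections of $A$ and of $B$ into $\{1,\dots,q\}$. Each pair determines a \emph{gluing}, that is, a bijection between a subset of $A$ and a subset of $B$, which records the points with equal images.

Fix a gluing, identify the glued points, and extend $\gamma$ and $\pi$ to $A\cup B$ by the identity. The pairs of injections with this gluing are just the injections of $A\cup B$. Their total contribution is therefore the class $\Sigma$ indexed by the cycle lengths of $\gamma\pi$ on $A\cup B$.

The empty gluing gives $\Sigma_{k,\beta}$. In general, a cycle of $\pi$ with no glued point is also a cycle of $\gamma\pi$. Sorting the gluings by the set $J$ of cycles of $\pi$ which they touch, we obtain \eqref{eq:product}. Here $g^k_{\mu,\nu}$ is the number of gluings of $\gamma$ to a permutation $\pi$ with cycle lengths $\mu$ which touch every cycle of $\pi$ and for which $\gamma\pi$ has cycle lengths $\nu$.

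\subsection{The bound on the degree}

Consider a gluing counted by $g^k_{\mu,\nu}$, and let $M=A\cap B$ have $r\geq1$ points. Then $|\nu|=k+|\mu|-r$, which gives the first inequality in \eqref{eq:degree}.

Let $\gamma_M$ and $\pi_M$ be the permutations of $M$ obtained by erasing all other points from the cycles of $\gamma$ and $\pi$. Follow the orbit of $\gamma\pi$ from a point $v\in M$. It first visits the points of $B\setminus A$ which lie between $v$ and $\pi_M(v)$ on a cycle of $\pi$. Next it visits the points of $A\setminus B$ which lie between $\pi_M(v)$ and $\gamma_M\pi_M(v)$ on $\gamma$. Then it returns to $M$, at $\gamma_M\pi_M(v)$. These paths cover $A\cup B$, because $M$ meets $\gamma$ and every cycle of $\pi$. Hence $\gamma_M\pi_M$ has as many cycles as $\gamma\pi$, namely $\ell(\nu)$.

The permutations $\gamma_M$ and $\pi_M$ have $1$ and $\ell(\mu)$ cycles, respectively. So the triangle inequality $\|\gamma_M\|\leq\|\gamma_M\pi_M\|+\|\pi_M\|$ reads
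\[ r-1\leq\big(r-\ell(\nu)\big)+\big(r-\ell(\mu)\big). \]
Thus $\ell(\nu)\leq r+1-\ell(\mu)$, and
\[ \deg\nu=|\nu|+\ell(\nu)\leq k+1+|\mu|-\ell(\mu)=\deg(k,\mu)-2\ell(\mu). \]

\subsection{Terms of top degree}

Let $\mu=(l)$. Then $\deg\nu=k+l$ means that $\ell(\nu)=r$, that is, $\gamma_M=\pi_M^{-1}$. In such a gluing mark a point $v_1\in M$, which can be done in $r$ ways, and put $v_{i+1}=\pi_M(v_i)$ with indices modulo $r$. Let $a_i,b_i\geq1$ be the least integers with
\[ \pi^{b_i}(v_i)=v_{i+1},\qquad\gamma^{a_i}(v_{i+1})=v_i. \]
The marked gluings correspond bijectively to the following data: the positions of $v_1$ in $A$ and in $B$ ($kl$ choices), and two sequences of positive integers with $a_1+\dots+a_r=k$ and $b_1+\dots+b_r=l$. By the description of the orbits above, the cycle of $\gamma\pi$ through $v_i$ has length $a_i+b_i-1$. Dividing by $r$ to forget the mark and summing over $r$, we obtain \eqref{eq:top}. \qed

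\end{document}
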